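\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\allowdisplaybreaks

\title{Existence of solutions for the surface diffusion flow\\ of networks with arbitrary initial angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider planar networks moving by surface diffusion under the junction conditions of Garcke and Novick-Cohen. The known existence theorems require the initial network to have the equilibrium angles. We prove short-time existence for immersed $H^2$ networks whose triple junctions and corners have arbitrary nonzero angles. All mobilities, and all surface tensions satisfying the strict triangle inequalities, are allowed. We also continue the flow past a collision of two triple junctions at which the curvature stays bounded in $L^2$. Each vertex is resolved by a self-similar solution, whose existence is proved without any smallness assumption.
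\end{abstract}

%===============
\section{Introduction}
%===============

The subject of this paper is the motion of planar networks by surface diffusion from initial data which violate the angle condition. A \emph{network} is a finite graph whose vertices have valence at least two, together with a continuous map into $\R^2=\mathbb C$ which is an immersion on each edge. Edges may cross. Every edge $e$ carries a surface tension $\sigma_e>0$ and a coefficient $a_e>0$, the product of $\sigma_e$ and a mobility. A family of networks $\{\cN(t)\}$ moves by surface diffusion if
\begin{equation}\label{flow}
\left\{\begin{array}{ll}
V=-a_e\kappa_{ss}&\text{on each edge }e,\\[0.1cm]
\sum_e\sigma_eT_e=0&\text{at each vertex},\\[0.1cm]
\sum_e\sigma_e\kappa_e=0&\text{at each vertex},\\[0.1cm]
a_e\partial_s\kappa_e\ \text{is independent of }e&\text{at each vertex}.
\end{array}\right.
\end{equation}
We write $s$ for the arc-length, $T$ for the unit tangent and $N=\ii T$ for the normal. The normal velocity $V$ and the curvature $\kappa$ refer to $N$. In conditions at a vertex, the incident edges are always oriented away from it. The three conditions express Young's law, the continuity of the chemical potentials and the balance of fluxes.

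We call a vertex a \emph{junction} if it has valence three and its tensions satisfy the strict triangle inequalities, or if it has valence two and both edges carry the same constants. A junction of the second kind serves only as a marked point on a curve. A network is \emph{regular} if its edges are smooth and all its vertices are junctions satisfying the conditions in \eqref{flow}. Young's law then determines the angles at every junction.

Motion by surface diffusion goes back to Mullins~\cite{Mu}. Garcke--Novick-Cohen~\cite{GN} derived \eqref{flow} from a degenerate Cahn--Hilliard system and proved local existence for smooth data satisfying the compatibility conditions. Garcke--G\"o{\ss}wein~\cite{GG} treated higher dimensions under the corresponding conditions. For the stability of equilibria, see Ito--Kohsaka~\cite{IK} and Garcke--G\"o{\ss}wein~\cite{GG2}. Abels--Butz~\cite{AB} allowed rough initial data for a single curve having a prescribed contact angle.

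These results do not apply when three phases are brought into contact at angles other than those of Young's law. Nor do they apply after two triple junctions have collided. For the second-order flow $V=\kappa$, both questions are settled. Schn\"urer--Schulze~\cite{SS} and Mazzeo--S\'aez~\cite{MS} constructed self-similar solutions coming out of half-lines. Ilmanen--Neves--Schulze~\cite{INS} and Lira--Mazzeo--Pluda--S\'aez~\cite{LMPS} inserted them into general networks. This theory rests on the fact that the self-similar profiles are geodesics of a negatively curved metric. No such description is available for \eqref{flow}, and to our knowledge both questions have remained open for this flow.

The existence theorems for expanding solutions of the surface diffusion flow known to us concern a single curve or hypersurface and are perturbative. Koch--Lamm~\cite{KL} treated graphs of small slope. Asai--Giga~\cite{AG} and Asai--Kohsaka~\cite{AK} treated a flat curve meeting a wall with a small defect in the contact angle, the latter with the full nonlinear no-flux condition. Giga--Katayama~\cite{GK} allowed any contact angle and any dimension, still with a small defect. Large corners were studied numerically in \cite{ACFM}. We use the following notion of a self-similar network.

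\begin{definition}\label{def:exp}
Let $\omega_1,\dots,\omega_n$ be distinct unit vectors. An \emph{expander} with these directions is a regular network $\Gamma$ whose graph is a tree with $n$ unbounded edges (outer edges) and finitely many bounded ones (inner edges), such that
\[
a_e\kappa_{ss}=-\langle\Gamma,N\rangle\quad\text{on each edge},
\]
and such that on the $i$-th outer edge $\Gamma(s)-(s+h_i)\omega_i$ decreases rapidly with all its derivatives for some $h_i\in\R$. If $n\ge3$, all junctions have valence three. If $n=2$, there is one junction, placed at a point nearest to the origin.
\end{definition}

If $\Gamma$ is an expander, then $(4t)^{1/4}\Gamma$ solves \eqref{flow} and comes out of the half-lines $[0,\infty)\omega_i$. We consider initial vertices of the following types. In each case the outgoing unit tangents $\omega_i$ are assumed to be distinct.
\begin{itemize}
\item[(V2)] Two edges with the same constants meet at any angle.
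\item[(V3)] Three edges meet at any angles, and $\sigma_1,\sigma_2,\sigma_3$ satisfy the strict triangle inequalities.
\item[(V4)] Four edges meet with $\sum_{i=1}^4\sigma_i\omega_i=0$. Constants $\sigma_0,a_0>0$ for a new edge are given such that $(\sigma_0,\sigma_1,\sigma_2)$ and $(\sigma_0,\sigma_3,\sigma_4)$ satisfy the strict triangle inequalities, and
\begin{equation}\label{unstable}
\sigma_0<|\sigma_1\omega_1+\sigma_2\omega_2|.
\end{equation}
\end{itemize}
Balanced quadruple points arise when two triple junctions collide, and \eqref{unstable} says that opening the new edge lowers the energy. We prove that every such vertex has an expander (Theorem~\ref{thm:exp}), and that every $H^2$ network with such vertices is the initial value of a flow of regular networks (Theorem~\ref{thm:main}). The continuation past a collision follows (Corollary~\ref{cor:collision}). Our solutions are immersed, and we claim neither embeddedness nor uniqueness.

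The construction of the flow resembles that of Asai--Kohsaka~\cite{AK}. They split off a boundary layer of width $t^{1/4}$ which carries the incompatible angle and the nonlinear boundary condition. The remainder has homogeneous linear boundary conditions and is found by a contraction in time-weighted norms adapted to the scaling. Their layer solves a linear equation, and the contraction comes from the smallness of the angle defect. Our layer is an expander, and the only small parameter is the time. In terms of the tangent angle, the remainder again has homogeneous linear boundary conditions.

Large angles cause two new difficulties. First, the expanders have to be found. We use a degree argument, as Jia--\v{S}ver\'ak~\cite{JS} did for the Navier--Stokes equations, together with a convexity identity of Rybka--Wheeler~\cite{RW}. The main point is a bound for the positions of the junctions. It holds because an edge far from the origin cannot turn around the origin without producing too large a flux. Second, a large expander need not be stable. We show that the linearized operator is a compact perturbation of a dissipative one and choose the time weight off its spectrum, as in the theory of conical points~\cite{Ko}.

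Section~\ref{sec:pre} contains the profile equation, the equation for the tangent angle and the function spaces. In Section~\ref{sec:lin} we solve the problem linearized at an arbitrary expander. Section~\ref{sec:exp} proves the existence of expanders, and Section~\ref{sec:flow} constructs the flow. The estimates of the inhomogeneous term and the proof of smoothness are placed in the appendices.

%===============
\section{Preliminaries}\label{sec:pre}
%===============

We set $z\times z'=\operatorname{Im}(\bar zz')$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the parameters being varied.

\subsection{The profile equation}

With $'=d/ds$, each edge of an expander solves
\begin{equation}\label{ode}
\Gamma'=T,\qquad T'=\ii\kappa T,\qquad a\kappa'=j,\qquad j'=-\langle\Gamma,\ii T\rangle.
\end{equation}
All solutions of \eqref{ode} are global, since $|T|$ is constant and the other unknowns grow at most polynomially. Reversal of the orientation changes the signs of $T$ and $\kappa$, and preserves $j$ and the system. Let $|T|=1$, and set $p=\langle\Gamma,T\rangle$, $q=\langle\Gamma,N\rangle$ and $H=p+\kappa j$. Then
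\begin{equation}\label{ident}
p'=1+\kappa q,\qquad q'=-\kappa p,\qquad a\kappa'''=p\kappa,\qquad H'=1+j^2/a.
\end{equation}
The last identity is that of \cite{RW}. Writing $T=T'/(\ii\kappa)$ and integrating by parts, we also have
\begin{equation}\label{coil}
\Bigl|\int_JT\,ds\Bigr|\le\frac2k+\frac1{k^2}\int_J|\kappa'|\,ds\qquad\text{if }|\kappa|\ge k>0\text{ on an interval }J.
\end{equation}

\begin{lemma}\label{lem:decay}
Suppose that a solution of \eqref{ode} with $|T|=1$ satisfies
\[
\int_0^\infty\bigl(j^2+1-\langle T,\omega\rangle\bigr)\,ds<\infty
\]
for a unit vector $\omega$. Then, for some $h\in\R$, $\Gamma(s)-(s+h)\omega$ decreases rapidly with all its derivatives.
\end{lemma}

\begin{proof}
As $s\to\infty$, we have $\int_s^{s+1}|\kappa'|\to0$ and $\int_s^{s+1}T\to\omega$. Hence $\kappa$ is bounded by \eqref{coil}. Thus $T-\omega$ is Lipschitz and square integrable, so that $T\to\omega$ and $p/s\to1$.

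Let $J=[s-1,s+2]$ with $s$ large. By $a\kappa'''=p\kappa$ and interpolation,
$\|\kappa'\|_{L^2(J)}^2\lesssim s^{2/3}\|\kappa\|_{L^2(J)}^2$. We integrate the identity
\[
p\kappa^2=\frac a2(\kappa^2)'''-\frac{3a}2(\kappa'^2)'
\]
against a nonnegative cut-off function supported in $J$ and equal to one on $[s,s+1]$. This gives
\[
\int_s^{s+1}\kappa^2\lesssim s^{-1/3}\int_{s-1}^{s+2}\kappa^2.
\]
By iteration, the left-hand side decreases faster than every power of $s$. The equation $a\kappa'''=p\kappa$ and interpolation give the same decay for $\kappa$, $\kappa'$ and $q=-a\kappa''$. Then $p-s$ converges rapidly to a constant $h$ by \eqref{ident}. Higher derivatives are treated by differentiating \eqref{ident}. Since $\Gamma=(p+\ii q)T$, the lemma follows.
\end{proof}

\subsection{The equation for the tangent angle}\label{subsec:angle}

Set $r=(4t)^{1/4}$ and $\tau=\log r$, so that $\partial_t=r^{-4}\partial_\tau$. Consider a graph all of whose vertices are junctions. We divide its edges into two classes. A \emph{short} edge is parametrized by $y\in[0,\ell_e]$, and we set $\epsilon=1$ on it. A \emph{long} edge is parametrized by $x\in[0,L_e]$ or $x\in[0,\infty)$, and we set $y=x/r$ and $\epsilon=0$ on it. The $\tau$-derivative with the parameter fixed is
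\[
D=\partial_\tau|_y-(1-\epsilon)y\partial_y.
\]
For a moving edge $\gamma$ we write
\begin{equation}\label{gamma}
\gamma_y=rg\exp(\ii\theta),\qquad D\gamma=r(w+\ii v)\exp(\ii\theta),\qquad\partial:=g^{-1}\partial_y.
\end{equation}
The equation $V=-a\kappa_{ss}$ and the integrability conditions for \eqref{gamma} read
\begin{equation}\label{angle}
v=-a\partial^3\theta,\qquad D\theta=\partial v+w\,\partial\theta,\qquad w_y=Dg+\epsilon g+\theta_yv.
\end{equation}

Suppose that Young's law and $\sum\sigma_ev_e=0$ hold at a junction $Q$. Up to a factor, $\sum\sigma_eN_e=0$ is the only linear relation among the normals. Hence there is a unique $Z_Q\in\operatorname{span}\{N_e\}$ with $\langle Z_Q,N_e\rangle=v_e$ for all incident edges. The edges stay joined if $w=\langle Z_Q,T\rangle$ at their ends. We denote these required values of $w$ at the initial and the terminal point of $e$ by $w_e^-$ and $w_e^+$. They are linear combinations of the values of $v$ at the junction, and the coefficients are invariant under a common rotation of the tangents.

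Sobolev norms are taken edge by edge in the variable $y$. Let $H^4_*$ be the space of $u\in H^4$ which satisfy
\begin{equation}\label{bc}
u_e=u_{e'},\qquad\sum_e\sigma_e\partial_yu_e=0,\qquad a_e\partial_y^2u_e=a_{e'}\partial_y^2u_{e'},\qquad\sum_e\sigma_ea_e\partial_y^3u_e=0
\end{equation}
at every junction. A \emph{reference pair} is a smooth pair $(\bar\theta,\bar g)$ such that $\bar g\ge1/2$, $\bar g=1$ near the junctions, and $\bar\theta$ satisfies Young's law and the last three conditions in \eqref{bc}.

Fix $b_0\in C_0^\infty((1/3,2/3))$ with integral one. Set $b_e=\ell_e^{-1}b_0(y/\ell_e)$ on short edges, $b_e=rL_e^{-1}b_0(x/L_e)$ on bounded long edges, and $b_e=0$ on unbounded edges. We look for a solution of the form
\[
\theta=\bar\theta+u,\qquad g=\bar g+\lambda_e(\tau)b_e,\qquad u(\tau)\in H^4_*,
\]
with one real unknown $\lambda_e$ for each bounded edge. Then the vertex conditions in \eqref{flow} and $\sum\sigma_ev_e=0$ hold automatically. Note that $(D+\epsilon)(\lambda_eb_e)=(\dot\lambda_e+\lambda_e)b_e$, where the dot denotes $d/d\tau$, and that $\int b_e\,dy=1$ on bounded edges.

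For $U=(u,\lambda)$ we put $v=-a\partial^3\theta$ and define
\begin{equation}\label{defF}
\begin{aligned}
m&=D\bar g+\epsilon\bar g+\theta_yv,&\qquad\Lambda_e&=w_e^+-w_e^--\int_em\,dy,\\
w&=w_e^-+\int_0^y(m+\Lambda_eb_e)\,dy,&F&=-D\bar\theta+\partial v+w\,\partial\theta.
\end{aligned}
\end{equation}
The term $\Lambda_e$ is present only on bounded edges. By construction, $w$ takes the required values at the junctions, and $F$ and $\Lambda_e$ do not depend on the orientations. Therefore \eqref{angle} follows from
\begin{equation}\label{P}
\DD U=\cF(U),\qquad\text{where}\quad\DD U:=(Du,\dot\lambda+\lambda),\quad\cF(U):=(F,\Lambda).
\end{equation}
We mark values at $U=0$ by a bar, and derivatives at $0$ in the direction $U$ by $\delta$. Then
\begin{equation}\label{linearization}
\begin{aligned}
&\delta v=-a\bar\partial^3u+\lambda_e\tilde c_e,\qquad\partial_y\delta w=u_y\bar v+\bar\theta_y\delta v+\delta\Lambda_eb_e,\\
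&\delta F=-Au+\bar w\,\bar\partial u+\delta w\,\bar\partial\bar\theta+\lambda_ec_e,\qquad A:=a\bar\partial^4.
\end{aligned}
\end{equation}
The smooth functions $c_e$ and $\tilde c_e$ come from the dependence of $\partial$ on $\lambda_e$ and are supported in $\operatorname{supp}b_e$.

Finally, we define the function spaces. Set $|U|_k=\|u\|_{H^k}+|\lambda|$. For $\mu>0$ and $I=\R$ or $I=(-\infty,\tau_0]$, let $\cY$ and $\cX$ be the Banach spaces with the norms
\begin{align*}
\|f\|_{\cY}&=\Bigl(\int_Ir^{-2\mu}|f|_0^2\,d\tau\Bigr)^{1/2},\\
\|U\|_{\cX}&=\Bigl(\int_Ir^{-2\mu}|U|_4^2\,d\tau\Bigr)^{1/2}+\|\DD U\|_{\cY}+\sup_Ir^{-\mu}|U|_2.
\end{align*}
For $U\in\cX$ we require $u(\tau)\in H^4_*$ for almost every $\tau$.

%===============
\section{Linear problem}\label{sec:lin}
%===============

Let $\Gamma$ be an expander. We regard its inner edges as short edges parametrized by arc-length, so that $\bar g=1$ there. We regard its outer edges as unbounded long edges, with
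\[
ds=\bar g\,dy,\qquad\bar g(y)=1-h_iM^{-1}b_0(y/M).
\]
The constant $M$ is so large that $\bar g\ge1/2$ and $(y\bar g)_y\ge0$. Let $\bar\theta(y)$ be the tangent angle of $\Gamma$. The self-similar solution $\gamma=r\Gamma(y)$ has $Z_Q=\Gamma(Q)$. It follows that $(\bar\theta,\bar g)$ is a reference pair and
\[
\cF(0)=0,\qquad\bar v=q,\qquad\bar w=p-(1-\epsilon)y\bar g.
\]
Since $s+h_i=y$ for $y\ge M$, the functions $\bar\theta_y$, $\bar v$ and $\bar w$ decrease rapidly. We study the linear problem
\begin{equation}\label{LP}
\DD U-\cF'(0)U=f,\qquad\tau\in\R.
\end{equation}

\begin{lemma}\label{lem:res}
Let $\re z\ge\varepsilon>0$ and $f\in L^2$. There is a unique $u\in H^4_*$ with
\[
zu+Au-(1-\epsilon)yu_y=f,
\]
and $\|u\|_{H^4}\le C_\varepsilon\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
We use the arc-length of $\Gamma$ and the measure $\sigma\,ds$. The drift term is $\beta u'$ with $\beta=(1-\epsilon)y\bar g$. This function vanishes at the junctions and satisfies $0\le\beta'\le C$. We first replace it by $\beta_k=\min\{\beta,k\}$.

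On the subspace of $H^2$ defined by the first two conditions in \eqref{bc}, the form
\[
\int\sigma\bigl(zu\overline\varphi+au''\overline{\varphi''}-\beta_ku'\overline\varphi\bigr)\,ds
\]
is coercive, because $-\re\int\sigma\beta_ku'\overline u=\frac12\int\sigma\beta_k'|u|^2\ge0$. The Lax--Milgram theorem gives a weak solution with $\|u\|_{H^2}\le C_\varepsilon\|f\|_{L^2}$. It belongs to $H^4$, and its natural boundary conditions are the last two in \eqref{bc}.

Next we test the equation with $Au$. We have $(u,Au)=\int\sigma a|u''|^2\ge0$ and
\[
\re(\beta_ku',Au)=\int\sigma a\beta_k'\Bigl(\frac12|u''|^2-\re u'\overline{u'''}\Bigr)ds\lesssim\|u\|_{H^2}\|u\|_{H^4}.
\]
As $\|u\|_{H^4}\lesssim\|Au\|_{L^2}+\|u\|_{L^2}$, we obtain the stated bound uniformly in $k$. A weak limit as $k\to\infty$ is a solution.

If $u\in H^4_*$ solves the homogeneous equation, then $\beta u'\in L^2$, and on each outer edge $\beta|u|^2\to0$ along a sequence tending to infinity. Testing with $u$ gives $u=0$.
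\end{proof}

\begin{proposition}\label{prop:lin}
Let $I=\R$. For all $\mu>0$ outside a countable set, there is a bounded linear map $\mathcal R_\Gamma:\cY\to\cX$ such that $U=\mathcal R_\Gamma f$ solves \eqref{LP}.
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $E_4$ and $E_0$ be the complex spaces of pairs $(u,\lambda)$ with $u\in H^4_*$ and $u\in L^2$, respectively. By \eqref{linearization}, the problem has the form $\partial_\tau U+\mathcal AU-\mathcal KU=f$ with the time-independent operators
\[
\mathcal AU=(Au-(1-\epsilon)yu_y,\ \lambda),\qquad
\mathcal KU=(\bar w\,\bar\partial u+\delta w\,\bar\partial\bar\theta+\lambda_ec_e,\ \delta\Lambda).
\]
The map $U\mapsto\delta w$ is bounded from $E_4$ to $W^{1,\infty}$, and $U\mapsto\delta\Lambda$ is bounded and of finite rank. Since $\bar w$ and $\bar\partial\bar\theta$ decrease rapidly, $\mathcal K:E_4\to E_0$ is compact.

\textit{Step 2.} By Lemma~\ref{lem:res} and the resolvent identity, $G(z)=(z+\mathcal A)^{-1}:E_0\to E_4$ is analytic for $\re z>0$ and uniformly bounded for $\re z\ge\varepsilon$. If the first component of $f$ is smooth and compactly supported in the interiors of the edges, then
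\[
G(z)f=z^{-1}\bigl(f-G(z)\mathcal Af\bigr).
\]
Such $f$ are dense in $E_0$. Hence $G(z)\to0$ strongly as $|z|\to\infty$ in $\re z\ge\varepsilon$, and $G(z)\mathcal K\to0$ in the operator norm of $E_4$. By the analytic Fredholm theorem, $1-G(z)\mathcal K$ is invertible for all but finitely many $z$ in each half-plane $\re z\ge\varepsilon$. If $\mu$ is not the real part of an exceptional point, then
\[
(1-G(z)\mathcal K)^{-1}G(z):E_0\to E_4
\]
is uniformly bounded on the line $\re z=\mu$.

\textit{Step 3.} We apply this multiplier to the Fourier transform of $r^{-\mu}f$ in $\tau$. Plancherel's theorem gives a distributional solution $U$ of \eqref{LP} with
$\int r^{-2\mu}|U|_4^2\,d\tau\lesssim\|f\|_{\cY}^2$, and we take its real part. The equation then bounds $\|\DD U\|_{\cY}$.

On a time interval $[\tau_1-1,\tau_1]$ we use the coordinate $x/\exp(\tau_1)$ on the long edges. Then $D$ becomes the ordinary time derivative, and the Sobolev norms change by factors bounded independently of $\tau_1$. The embedding $L^2H^4\cap H^1L^2\subset C^0H^2$ (see \cite{LM}) bounds $\sup r^{-\mu}|U|_2$.
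\end{proof}

%===============
\section{Existence of self-similar solutions}\label{sec:exp}
%===============

\begin{theorem}\label{thm:exp}
For every vertex of type \textup{(V2)}, \textup{(V3)} or \textup{(V4)}, there is an expander whose outer edges have the given directions and constants. Its outer edges start with tangents $T_i$ which have the following properties.
\begin{itemize}
\item[\textup{(i)}] In the case \textup{(V3)}, $T_1,T_2,T_3$ have the same cyclic order as $\omega_1,\omega_2,\omega_3$.
\item[\textup{(ii)}] In the case \textup{(V4)}, an inner edge with the constants $\sigma_0,a_0$ joins the junction of the edges $1,2$ to that of the edges $3,4$. The signs of $T_1\times T_2$ and $T_3\times T_4$ are those of $\omega_1\times\omega_2$ and $\omega_3\times\omega_4$.
\end{itemize}
\end{theorem}

The lemmas below hold for every tree as in Definition~\ref{def:exp}, and we fix such a tree. By \emph{data} we mean distinct directions $\omega_i$ and constants $\sigma_e,a_e$ for which all vertices are junctions. The $i$-th outer edge starts at the junction $Q_i$. Inner edges are oriented arbitrarily.

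\subsection{The truncated problem}

We pin the $i$-th outer edge at $R\omega_i$. The unknowns are $(X_Q,j_Q)\in\R^2\times\R$ for each junction and $(\xi_e,k_e)\in\R^2\times\R$ for each edge. On an edge $e$ starting at $Q$, we solve \eqref{ode} on $[0,\ell_e]$, where
\[
\ell_e=(|\xi_e|-1)_+,\qquad(\Gamma,T,\kappa,j)(0)=\Bigl(X_Q,\frac{\xi_e}{\max\{1,|\xi_e|\}},k_e,j_Q\Bigr).
\]
Thus $|T|=1$ if $\ell_e>0$, while an edge of length zero carries a vector with $|T|\le1$. For $\eta\in[0,1]$ we impose
\begin{align}
&(1-\eta)\sum_e\sigma_eT_e-\eta X_Q=0,\quad\sum_e\sigma_e\kappa_e=0&&\text{at each junction }Q,\label{T1}\\
&\Gamma(\ell_e)+\eta T(\ell_e)-X_{Q'}=0,\quad j(\ell_e)-j_{Q'}=0&&\text{on an inner edge ending at }Q',\label{T2}\\
&\Gamma(\ell_i)-R\omega_i=0,\quad\kappa(\ell_i)=0&&\text{on the $i$-th outer edge}.\label{T3}
\end{align}
The left-hand sides define a map $\Phi_{R,\eta}$ of a Euclidean space into itself, which is continuous also in $\eta$ and the data. We always take $R|\omega_1-\omega_2|$ larger than the number of edges plus two. Then, at every zero, the path in the tree between the first two pinned ends has length at least two.

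\begin{lemma}\label{lem:degree}
Every zero of $\Phi_{R,\eta}$ satisfies
\begin{equation}\label{energy}
\sum_e\sigma_e\Bigl(\ell_e+\int_e\frac{j^2}{a_e}\,ds\Bigr)+\eta\sum_{e\ \mathrm{inner}}\sigma_e|T_e|^2\le R\sum_{i=1}^n\sigma_i.
\end{equation}
For fixed $R$, the zeros are bounded uniformly in $\eta$ and on compact sets of data. The Brouwer degree of $\Phi_{R,0}$ on large balls is $\pm1$.
\end{lemma}

\begin{proof}
\textit{Step 1.} By \eqref{ident}, $H(\ell_e)-H(0)=\ell_e+\int_ej^2/a_e$, and this is trivially true if $\ell_e=0$. We multiply by $\sigma_e$, sum over the edges and use \eqref{T2}. Each inner edge contributes $-\eta\sigma_e|T_e|^2$ to the boundary terms, and each junction contributes
\[
-\Bigl\langle X_Q,\sum\sigma_eT_e\Bigr\rangle-j_Q\sum\sigma_e\kappa_e,
\]
which is nonpositive by \eqref{T1}. A pinned end contributes $\sigma_iR\langle\omega_i,T\rangle\le\sigma_iR$. This proves \eqref{energy}.

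Hence all $\ell_e$, $\xi_e$ and $X_Q$ are bounded, and so is the oscillation of $\kappa$ on each edge. By \eqref{T3}, $\kappa$ is bounded on the outer edges. Since the graph is a tree, $\sum\sigma_e\kappa_e=0$ bounds $\kappa$ on the inner edges one after another. The function $j$ is continuous on the tree and has a bounded derivative and a bounded $L^2$ norm. As the total length is at least two, $j$ is bounded.

\textit{Step 2.} It remains to compute the degree for $\eta=1$. Then $X_Q=0$ for all $Q$, so that $\ell_i\ge R$. By \eqref{energy}, the outer edges are the segments from $0$ to $R\omega_i$, and $\xi_e=0$ on the inner edges. It follows that all $j_Q$ and $k_e$ vanish. This configuration is indeed a zero, and $\Phi_{R,1}$ is smooth near it.

Consider an element of the kernel of the differential at this zero. We have $\delta X_Q=0$, and then $\delta\xi_e=0$ on the inner edges. All $\delta j_Q$ have a common value $c$. Summing the curvature conditions over the junctions gives $\sum_i\sigma_i\delta k_i=0$. On the $i$-th outer edge we have $\delta\Gamma=z_i(s)\ii\omega_i$, $\delta\ell_i=0$ and
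\begin{gather*}
a_iz_i''''=sz_i'-z_i,\qquad z_i(0)=z_i(R)=z_i''(R)=0,\\
z_i''(0)=\delta k_i,\qquad a_iz_i'''(0)=c.
\end{gather*}
We multiply the equation by $\sigma_iz_i''$, integrate and sum. The boundary terms at $0$ cancel, and
\[
\sum_i\sigma_i\Bigl\{\int_0^R\Bigl(a_i(z_i''')^2+\frac12(z_i')^2\Bigr)ds+\frac R2z_i'(R)^2\Bigr\}=0.
\]
Thus all $z_i$ vanish. So do $c$, $\delta\xi_i$ and $\delta k_i$, and finally $\delta k_e$ on the inner edges. The unique zero is nondegenerate, and the degree is $\pm1$.
\end{proof}

\subsection{The uniform estimate and the limit}

From now on $\eta=0$. On the $i$-th outer edge,
$\ell_i=R-\langle X_{Q_i},\omega_i\rangle+\int(1-\langle T,\omega_i\rangle)\,ds$. Hence \eqref{energy} becomes
\begin{equation}\label{energy2}
\sum_e\sigma_e\int_e\frac{j^2}{a_e}\,ds+\sum_{e\ \mathrm{inner}}\sigma_e\ell_e+\sum_i\sigma_i\int(1-\langle T,\omega_i\rangle)\,ds\le\sum_i\sigma_i\langle X_{Q_i},\omega_i\rangle.
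\end{equation}
Every point of the tree is an end of a simple path of length one. Since $|j'|\le|\Gamma|$, we have at every point
\begin{equation}\label{jbound}
|j|\le\|j\|_{L^2}+|\Gamma|+1.
\end{equation}

If $n=2$, the two edges of a zero form one solution of \eqref{ode} from $R\omega_1$ to $R\omega_2$. Moving the junction along this curve gives another zero. In this case we consider only zeros with $\langle X_Q,\omega_1-\omega_2\rangle=0$, which exist by the intermediate value theorem.

\begin{lemma}\label{lem:uniform}
For each compact set of data there are $R_0$ and $C$ such that every zero of $\Phi_{R,0}$ with $R\ge R_0$ satisfies $\max_Q|X_Q|\le C$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of zeros with $R\to\infty$ and $\varrho:=\max|X_Q|\to\infty$. We may assume that the data converge and that $X_Q/\varrho\to x_Q$, where $\max|x_Q|=1$. By \eqref{energy2},
\begin{equation}\label{rough}
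\int j^2\lesssim\varrho,\qquad\ell_e\lesssim\varrho\ \text{ on inner edges},\qquad|\Gamma(s)|\ge s-C\varrho\ \text{ on outer edges}.
\end{equation}

\textit{Step 1.} Suppose that $|\Gamma|\ge\varepsilon\varrho$ on an edge $e$ along a subsequence, with $\varepsilon>0$ fixed. Since $\Gamma\times T=j'$, the change of the polar angle of $\Gamma$ along $e$ equals
\[
\int_e\frac{j'}{|\Gamma|^2}\,ds=\Bigl[\frac j{|\Gamma|^2}\Bigr]_0^{\ell_e}+2\int_e\frac{jp}{|\Gamma|^4}\,ds.
\]
The boundary terms are $O(\varrho^{-1})$ by \eqref{jbound}. By \eqref{rough} we have $\int_e|\Gamma|^{-6}=O(\varrho^{-5})$, so the last integral is $O(\varrho^{-2})$. Thus the change of the polar angle tends to zero.

\textit{Step 2.} Set $d(x,x')=|x-x'|$ if $x$ and $x'$ lie on a common closed half-line from the origin, and $d(x,x')=|x|+|x'|$ otherwise. Set $d_i(x)=-|x|$ if $x\in[0,\infty)\omega_i$, and $d_i(x)=|x|$ otherwise. By Step 1, an edge whose ends have different limiting directions passes within $o(\varrho)$ of the origin. Together with the triangle inequality, this gives
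\[
\liminf\frac{\ell_e}\varrho\ge d(x_Q,x_{Q'})\quad\text{for an inner edge }e=QQ',\qquad
\liminf\frac{\ell_i-R}\varrho\ge d_i(x_{Q_i}).
\]
Therefore \eqref{energy} yields, for the limiting data,
\begin{equation}\label{limit}
\sum_{e=QQ'}\sigma_e\,d(x_Q,x_{Q'})+\sum_i\sigma_id_i(x_{Q_i})\le0.
\end{equation}

\textit{Step 3.} If $n=2$, then $x_Q$ lies on neither half-line, and \eqref{limit} is false. Let $n\ge3$. For a unit vector $\omega$ and $z>0$, set
\[
S(\omega,z)=\{Q\mid x_Q=|x_Q|\omega,\ |x_Q|>z\}.
\]
Let $\partial S$ be the set of edges, outer edges included, with exactly one end in $S$. The left-hand side of \eqref{limit} equals
\[
\sum_\omega\int_0^\infty\sum_{e\in\partial S(\omega,z)}\pm\sigma_e\,dz,
\]
where the minus sign occurs only for an outer edge with direction $\omega$. The directions are distinct, so each inner sum has at most one minus sign.

If $S'$ is a connected set of junctions and $e_*\in\partial S'$, then
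\[
\sigma_{e_*}<\sum_{e\in\partial S'\setminus\{e_*\}}\sigma_e.
\]
This follows by induction on the size of $S'$ from the strict triangle inequality at the end of $e_*$ in $S'$. Applying it to the components of $S(\omega,z)$, we see that the inner sum is positive whenever $S(\omega,z)\ne\emptyset$. As $\max|x_Q|=1$, this contradicts \eqref{limit}.
\end{proof}

\begin{lemma}\label{lem:compact}
Fix the data. Every sequence of zeros of $\Phi_{R,0}$ with $R\to\infty$ has a subsequence which converges locally smoothly on each edge. The limit satisfies \eqref{T1} and \eqref{T2} with $\eta=0$, and \eqref{energy2}. Its outer edges have the asymptotics in Definition~\ref{def:exp}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:uniform}, \eqref{energy2} and \eqref{jbound}, the quantities $X_Q$, $j_Q$, $\int j^2$ and the inner lengths are bounded. Moreover $\int(1-\langle T,\omega_i\rangle)\le C_0$ for a constant $C_0$. If $|k_i|\to\infty$ along a subsequence, then \eqref{coil} gives $\int_0^{C_0+1}T\to0$ on the $i$-th outer edge, which contradicts this bound. Hence the $k_i$ are bounded, and so are the inner $k_e$, as in the proof of Lemma~\ref{lem:degree}.

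We can therefore pass to the limit in all initial values for \eqref{ode} and in the inner lengths, while $\ell_i\to\infty$. Fatou's lemma gives \eqref{energy2}, and Lemma~\ref{lem:decay} gives the asymptotics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
For (V2), Lemmas~\ref{lem:degree} and \ref{lem:compact} give a complete curve, and we move the junction to a point nearest to the origin.

In the other two cases we use a compact path of data. By Lemma~\ref{lem:uniform}, for large $R$ all zeros along the path have $\ell_i>0$, and hence $|T_i|=1$. If three unit vectors satisfy Young's law at a triple junction, then the modulus of the cross product of any two of them is a positive number determined by the tensions.

\textit{The case} (V3). We may assume that $\omega_1,\omega_2,\omega_3$ are in counterclockwise order. Keeping them distinct, we deform them into a triple with $\sum\sigma_i\omega_i=0$. No zero along this path has $\xi_1\times\xi_2=0$. At the end of the path, the right-hand side of \eqref{energy2} vanishes. Hence every zero there has $T_i=\omega_i$ and lies in
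\[
\Omega=\{\xi_1\times\xi_2>0\}.
\]
By Lemma~\ref{lem:degree} and homotopy invariance, the degree on the intersection of $\Omega$ with a large ball is $\pm1$ also for the original data. We choose zeros in $\Omega$ and apply Lemma~\ref{lem:compact}. The limit is an expander satisfying (i).

\textit{The case} (V4). Set $B=\sigma_1\omega_1+\sigma_2\omega_2=-(\sigma_3\omega_3+\sigma_4\omega_4)$. We have
\[
|\sigma_1-\sigma_2|<\sigma_0<|B|<\sigma_1+\sigma_2,
\]
and likewise for $\sigma_3,\sigma_4$. Thus $\omega_1\times\omega_2$ and $\omega_3\times\omega_4$ are nonzero, and increasing $\sigma_0$ to $|B|$ gives a path of data. The right-hand side of \eqref{energy2} is
\[
\langle B,X_{Q_1}-X_{Q_3}\rangle\le|B|\ell_0.
\]
If $\ell_0=0$ or $\sigma_0=|B|$, we conclude that $T_i=\omega_i$ for $i=1,\dots,4$. Then \eqref{T1} gives $\sigma_0|T_0|=|B|$. Since $|T_0|\le1$, this forces $|T_0|=1$ and $\sigma_0=|B|$.

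Consequently $|T_0|=1$ for all zeros along the path. None of them lies on the boundary of
\[
\Omega=\{(\xi_1\times\xi_2)(\omega_1\times\omega_2)>0,\ (\xi_3\times\xi_4)(\omega_3\times\omega_4)>0\},
\]
and at the end of the path all zeros lie in $\Omega$. As before, the original data have zeros in $\Omega$, and we apply Lemma~\ref{lem:compact}. The limit satisfies \eqref{energy2} and $\sigma_0<|B|$, so the preceding argument excludes $\ell_0=0$. It is an expander satisfying (ii).
\end{proof}

\begin{remark}\label{rem:sharp}\upshape
Every expander satisfies \eqref{energy2} with equality and $X_Q=\Gamma(Q)$. This follows by summing the last identity in \eqref{ident}, since on an outer edge
\[
\lim_{s\to\infty}(H-s)=h_i=\langle X_{Q_i},\omega_i\rangle-\int_0^\infty(1-\langle T,\omega_i\rangle)\,ds.
\]
For a vertex of type (V3) which violates Young's law, we get $\langle X_Q,\sum\sigma_i\omega_i\rangle>0$. Hence the junction moves by a nonzero multiple of $t^{1/4}$.

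Also, \eqref{unstable} is necessary for an expander with the graph in (ii). Indeed, if $\sigma_0\ge|B|$, the equality shows that the outer edges lie on the lines $\R\omega_i$. Then both junctions are at the origin, and the equality gives $\ell_0=0$.
\end{remark}

%===============
\section{Existence of a solution from a non-regular network}\label{sec:flow}
%===============

Let $\cN_0$ be a compact network with edges $\gamma_e^0\in H^2((0,L_e);\R^2)$, parametrized by arc-length. Suppose that for each vertex $P$ we have an expander $\Gamma_P$ whose outer edges have the directions and the constants of the edges at $P$. Let $\mathcal G$ be the graph obtained by replacing each $P$ with the junctions and the inner edges of $\Gamma_P$. The edges of $\cN_0$ are its long edges, and the inserted edges are its short edges.

\begin{theorem}\label{thm:main}
Let every vertex $P$ of $\cN_0$ be of type \textup{(V2)}, \textup{(V3)} or \textup{(V4)}, and let $\Gamma_P$ be given by Theorem~\ref{thm:exp}. Then there are $t_0>0$ and a smooth family of regular networks $\{\cN(t)\}_{0<t<t_0}$ with the graph $\mathcal G$ which solves \eqref{flow} and has the following properties as $t\to0$.
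\begin{itemize}
\item[\textup{(i)}] Each long edge converges to $\gamma_e^0$ in $W^{1,k}(0,L_e)$ for all $k<\infty$ and in $C^1_{loc}(0,L_e)$. Each short edge shrinks to its vertex $P$.
\item[\textup{(ii)}] The curvature satisfies $\sup_{\cN(t)}|\kappa|\le Ct^{-1/4}$.
\item[\textup{(iii)}] The rescaled network $(4t)^{-1/4}(\cN(t)-P)$ converges to $\Gamma_P$ in $C^2$ on compact subsets of the graph of $\Gamma_P$.
\end{itemize}
The same conclusion holds for vertices of any valence and for any choice of expanders $\Gamma_P$, whenever these exist.
\end{theorem}

\subsection{The approximate solution}

We may assume that $\cN_0$ has no loop, since a loop can be divided by a marked point whose expander is a straight line. We write $\theta_P,g_P,v_P,w_P,m_P$ for the barred quantities of Section~\ref{sec:lin} belonging to $\Gamma_P$. On an outer edge we set $\phi_P=\theta_P-\theta_P(\infty)$. In this section $I=(-\infty,\tau_0]$, and $r\le r_0:=\exp(\tau_0)$ is small. Constants are independent of $r_0$.

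Consider a long edge of length $L$ from $P$ to $P'$. We extend its initial tangent angle $\theta^0\in H^1(0,L)$ continuously to $\R$ by constants, and set
\[
\vartheta(x,r)=\int\theta^0\bigl(x+r(4x/L-2-z)\bigr)\,b_0(z)\,dz.
\]
For $r\le L/4$, this smooth function equals $\theta^0(0)$ on $[0,r/2]$ and $\theta^0(L)$ on $[L-r/2,L]$. It converges uniformly to $\theta^0$ as $r\to0$. In $L^2(dx)$, the norm of $\partial_x^k\vartheta$ is $O(r^{1-k})$ for $k\ge1$, and that of $\partial_r\vartheta$ is $O(1)$. In the variable $y$ this means
\begin{equation}\label{moll}
\|\vartheta_y\|_{H^3}+\|D\vartheta\|_{L^2}\lesssim r^{1/2}.
\end{equation}
Take a smooth function $\chi$ with $\chi=1$ on $[0,L/3]$ and $\chi(x)+\chi(L-x)=1$. We define
\begin{align*}
\bar\theta&=\vartheta+\chi(x)\phi_P\Bigl(\frac xr\Bigr)+\chi(L-x)\phi_{P'}\Bigl(\frac{L-x}r\Bigr),\\
\bar g&=g_P\Bigl(\frac xr\Bigr)+g_{P'}\Bigl(\frac{L-x}r\Bigr)-1.
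\end{align*}
On the short edges of $P$ we set $(\bar\theta,\bar g)=(\theta_P,1)$. Near each junction this pair agrees with that of the expander, so it is a reference pair.

Let $B_P$ consist of the short edges of $P$ and the adjacent quarters of the long edges at $P$. We regard $B_P$ also as a part of the graph of $\Gamma_P$. Let $B_0$ be the union of the middle halves of the long edges. For small $r$ we have $\bar g=g_P$ on $B_P$ and $\bar g=1$ on $B_0$. By \eqref{moll} and the rapid decrease of $\phi_P$,
\begin{equation}\label{close}
\begin{aligned}
\|(\bar\theta-\theta_P)_y\|_{H^3(B_P)}+\|D(\bar\theta-\theta_P)\|_{L^2(B_P)}&\lesssim r^{1/2},\\
\|\bar\theta_y\|_{H^3(B_0)}+\|D\bar\theta\|_{L^2(B_0)}&\lesssim r^{1/2}.
\end{aligned}
\end{equation}
The resulting estimates for $\cF$ are proved in Appendix~\ref{app:est}. We fix $\mu\in(0,1/2)$ such that Proposition~\ref{prop:lin} applies to all $\Gamma_P$.

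\begin{lemma}\label{lem:inverse}
For small $r_0$, the operator $\DD-\cF'(0)$ on $\mathcal G$ has a right inverse $\mathcal R:\cY\to\cX$ whose norm is bounded independently of $r_0$.
\end{lemma}

\begin{proof}
We define two cut-off functions $\chi_P$ and $\tilde\chi_P$. Both equal one on the short edges of $P$. On a long edge oriented away from $P$, we take $\chi_P=\chi(x)$, and $\tilde\chi_P$ is a smooth function of $x$ which equals one on $[0,2L/3]$ and zero on $[3L/4,L]$. Both vanish on all other edges. Then
\[
\sum_P\chi_P=1,\qquad\tilde\chi_P\chi_P=\chi_P,\qquad D\tilde\chi_P=0,
\]
and $\bar g=g_P$ on the support of $\tilde\chi_P$.

Let $f=(f^1,f^2)\in\cY$. We extend by zero the pair consisting of $\chi_Pf^1$ and the components of $f^2$ on the short edges of $P$. Let $U_P=(u_P,\lambda_P)$ be its image under $\mathcal R_{\Gamma_P}$. Define $U^\circ$ on $\mathcal G$ by $u=\sum\tilde\chi_Pu_P$, by $\lambda=\lambda_P$ on the short edges, and by $\lambda_e=0$ on the long edges. Let $U=\mathcal Sf$ be obtained from $U^\circ$ by setting instead, on each long edge,
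\[
\lambda_e(\tau)=\int_{-\infty}^\tau\exp(\tau'-\tau)\bigl(f_e^2+\delta\Lambda_e[U^\circ]\bigr)(\tau')\,d\tau'.
\]
By Proposition~\ref{prop:lin}, Lemma~\ref{lem:nonlinear} and Young's convolution inequality,
$\|U\|_{\cX}+\sum\|U_P\|_{\cX}\lesssim\|f\|_{\cY}$.

We estimate $\mathcal Ef:=\DD U-\cF'(0)U-f$. Its second component is zero on the short edges. On a long edge it equals $\lambda_e\int\bar\theta_y\tilde c_e\,dy=O(r|\lambda_e|)$. By \eqref{linearization} and the equations for $U_P$, its first component is
\begin{align*}
&\sum_P[A,\tilde\chi_P]u_P-\sum_{e\ \mathrm{long}}\lambda_ec_e\\
&\quad-\Bigl(\bar w\,\bar\partial u-\sum_P\tilde\chi_Pw_P\,\bar\partial u_P\Bigr)
-\Bigl(\delta w\,\bar\partial\bar\theta-\sum_P\tilde\chi_P\,\delta w_P\,\bar\partial\theta_P\Bigr).
\end{align*}
Put $K=|U|_4+\sum|U_P|_4$. The first line has $L^2$ norm $O(rK)$, because the $y$-derivatives of $\tilde\chi_P$ and $\|c_e\|_{L^2}$ are $O(r)$.

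On $B_P$ we have $u=u_P$, and only the summand $P$ is present in the second line. Both brackets are $O(r^{1/2}K)$ in $L^2(B_P)$ by \eqref{close} and Lemmas~\ref{lem:error} and \ref{lem:nonlinear}. On $B_0$, each term of the second line separately has this bound. Indeed, there $\bar w$ and $w_P$ are $O(r^{1/2})$ in $L^\infty$, and $\bar\partial\bar\theta$ and $\bar\partial\theta_P$ are $O(r^{1/2})$ in $L^2$.

Thus $\|\mathcal Ef\|_{\cY}\lesssim r_0^{1/2}\|f\|_{\cY}$. For small $r_0$ we take $\mathcal R=\mathcal S(1+\mathcal E)^{-1}$.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1.} Set $\mathcal Q(U)=\cF(U)-\cF(0)-\cF'(0)U$. On the closed unit ball of $\cX$ we have $|U|_2\le r_0^\mu$. For $U$ and $\tilde U$ in this ball, Lemmas~\ref{lem:error} and \ref{lem:nonlinear} give
\[
\|\cF(0)\|_{\cY}\lesssim r_0^{1/2-\mu},\qquad
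\|\mathcal Q(U)-\mathcal Q(\tilde U)\|_{\cY}\lesssim r_0^\mu\|U-\tilde U\|_{\cX}.
\]
Hence, for small $r_0$, the map $U\mapsto\mathcal R(\cF(0)+\mathcal Q(U))$ is a contraction of the ball into itself. Its fixed point solves \eqref{P} and satisfies
\begin{equation}\label{small}
\|u\|_{C^1}+|\lambda|\lesssim r^\mu.
\end{equation}
By Lemma~\ref{lem:smooth}, $\theta$ and $g$ are smooth for $0<t<t_0:=r_0^4/4$.

\textit{Step 2.} Let $Q$ be a junction of $\Gamma_P$. The tangents at $Q$ are those of $\Gamma_P$ rotated by $u(Q)$, and the values of $v$ differ from those of $v_P$ by $O(|U|_4)$. Therefore $|Z_Q-\Gamma_P(Q)|\lesssim|U|_4$. We define the position of the junction by
\begin{equation}\label{position}
Y_Q=P+\int_{-\infty}^\tau\exp(\tau')Z_Q(\tau')\,d\tau'=P+r\Gamma_P(Q)+O(r^{1+\mu}),
\end{equation}
where the estimate follows from the Cauchy--Schwarz inequality. On an edge from $Q$ to $Q'$ we set
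\[
\gamma=Y_Q+r\int_0^yg\exp(\ii\theta)\,dy.
\]
The second equation in \eqref{gamma} holds at $y=0$ by the choice of $w_e^-$. By \eqref{angle} it holds on the whole edge. By the choice of $w_e^+$, the difference between the terminal point of $\gamma$ and $Y_{Q'}$ is then constant in time.

On a long edge, $\gamma_x=g\exp(\ii\theta)$ is bounded. By \eqref{small} and the definition of $(\bar\theta,\bar g)$, it converges to $\partial_x\gamma_e^0$ locally uniformly in $(0,L_e)$. A short edge has length $O(r)$. In both cases the constant difference tends to zero as $t\to0$, so it vanishes. We have obtained a family of regular networks solving \eqref{flow}, and (i) holds.

Since $\kappa=\theta_y/(rg)$, assertion (ii) follows from \eqref{close} and \eqref{small}. These estimates and \eqref{position} give (iii). The types of the vertices were used only for the existence of $\Gamma_P$, which proves the last assertion.
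\end{proof}

\begin{corollary}\label{cor:collision}
Let $\sigma_e=a_e=1$ for all edges, and let $\{\cN(t)\}_{t<t_*}$ be a flow of compact regular networks. Suppose that $\int\kappa^2\,ds$ stays bounded, and that the edges, parametrized with constant speed on $[0,1]$, converge uniformly as $t\to t_*$. Suppose also that the lengths of some edges tend to zero, that each of these joins two distinct triple junctions, that no two of them share a junction, and that the other lengths stay away from zero. Then the limit network is the initial value of a flow of regular networks on an interval $(t_*,t_*+t_0)$. In this flow each vanished edge is replaced by a new one, and the four adjacent edges exchange neighbors.
\end{corollary}

\begin{proof}
The total length is nonincreasing along \eqref{flow}. Hence the surviving edges are bounded in $H^2$ and converge in $C^1$ to immersed $H^2$ curves. On a vanishing edge, $\int|\kappa|\,ds\to0$ by the Cauchy--Schwarz inequality. Let $\omega_1,\omega_2$ be the limiting tangents of the other two edges at one of its ends. By Young's law they form the angle $2\pi/3$, and those at the other end are $\omega_3=-\omega_1$ and $\omega_4=-\omega_2$. Since $|\omega_2+\omega_3|=\sqrt3>1$, the limiting vertex is of type (V4) for the pairs $\{2,3\}$ and $\{4,1\}$. Theorem~\ref{thm:main} applies.
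\end{proof}

In this situation $|\omega_1+\omega_2|=1$. By Remark~\ref{rem:sharp}, no expander restores the old pairing.

\begin{remark}\upshape
Suppose that all edges carry the same constants. A right-angled cross is of type (V4) for both pairings of adjacent edges, so the flow from it is not unique.

A vertex of any valence with distinct tangents can be split into vertices of types (V2) and (V3) located at the same point. After this splitting, every compact $H^2$ network without tangential vertices is the initial value of a flow of regular networks. However, the splitting disconnects the network near the vertex. For a connected tree with $n\ge4$, Lemma~\ref{lem:compact} always gives a self-similar configuration, but we have excluded inner edges of length zero only in the case (V4). The connected resolution of the other vertices of valence at least four remains open.
\end{remark}

\appendix

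%===============
\section{The estimates of the inhomogeneous term}\label{app:est}
%===============

We use the reference pair of Section~\ref{sec:flow}. All estimates are uniform for small $r$.

\begin{lemma}\label{lem:error}
We have
\[
|\cF(0)|_0+\|\bar w-w_P\|_{L^\infty(B_P)}+\|\bar w\|_{L^\infty(B_0)}\lesssim r^{1/2}.
\]
If $u=u_P$ on $B_P$ and $\lambda=\lambda_P$ on the short edges of $P$, then
\[
\|\delta w[U]-\delta w_P[U_P]\|_{L^\infty(B_P)}\lesssim r^{1/2}|U_P|_4.
\]
\end{lemma}

\begin{proof}
On the short edges and at the junctions, all quantities coincide with those of the expanders. It suffices to consider the long edges. By \eqref{close},
\[
\|\bar v-v_P\|_{H^1(B_P)}+\|\bar v\|_{H^1(B_0)}+\|\bar m-m_P\|_{L^1(B_P)}+\|\bar m\|_{L^1(B_0)}\lesssim r^{1/2}.
\]
On the long edges, $b_e$ vanishes in $B_P$. Integrating from the junction gives the bound for $\bar w-w_P$. Since $w_P$ decreases rapidly, $\bar w=O(r^{1/2})$ at both ends of each component of $B_0$. Integrating $\bar w_y=\bar m+\bar\Lambda_eb_e$ over this component gives $\bar\Lambda_e=O(r^{1/2})$, and then the bound for $\bar w$ on $B_0$.

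Now each term of $\bar F=-D\bar\theta+\bar\partial\bar v+\bar w\,\bar\partial\bar\theta$ is $O(r^{1/2})$ in $L^2(B_0)$. On $B_P$, each term differs by $O(r^{1/2})$ in $L^2$ from the corresponding term for $\Gamma_P$, and those terms have sum zero. This proves the first assertion.

For the second one, $\delta w$ and $\delta w_P$ agree at the junctions and on the short edges. On the rest of $B_P$, \eqref{linearization} gives
\[
\partial_y(\delta w-\delta w_P)=u_y(\bar v-v_P)-a(\bar\theta-\theta_P)_y\,\bar\partial^3u.
\]
The $L^1$ norm of the right-hand side is $O(r^{1/2}|U_P|_4)$.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
We have $|\cF'(0)U|_0+\|\delta w\|_{L^\infty}\lesssim|U|_4$. On long edges, $\|c_e\|_{L^2}+\|\tilde c_e\|_{L^2}\lesssim r$. If $|U|_2$ and $|\tilde U|_2$ are sufficiently small, then
\[
|\mathcal Q(U)-\mathcal Q(\tilde U)|_0\lesssim(|U|_2+|\tilde U|_2)|U-\tilde U|_4+(|U|_4+|\tilde U|_4)|U-\tilde U|_2.
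\]
\end{lemma}

\begin{proof}
The quantities
\[
\|\bar\theta_y\|_{H^3},\quad\|\bar g\|_{C^3},\quad\|D\bar g+\epsilon\bar g\|_{L^1},\quad\|b_e\|_{C^3},\quad\|b_e\|_{L^1}
\]
are bounded, and $g\ge1/4$ for small $|\lambda|$. On long edges $\|b_e\|_{C^3}\lesssim r$, which gives the bounds for $c_e$ and $\tilde c_e$.

Put $\psi=\theta_y$. The map $\psi\mapsto v$ is linear and bounded from $H^3$ to $H^1$. Hence $w_e^\pm$ are bounded linear functionals of $\psi\in H^3$, and $\|\psi v\|_{L^1}\lesssim\|\psi\|_{L^2}\|\psi\|_{H^3}$. By \eqref{defF}, $\Lambda$ and $w\in L^\infty$ are polynomials of degree at most two in $\psi$, and
\[
\cF(U)=M_0(\lambda)+\sum_{k=1}^3M_k(\lambda)[\psi,\dots,\psi]
\]
with multilinear maps satisfying
\[
|M_k(\lambda)[\psi_1,\dots,\psi_k]|_0\lesssim\|\psi_1\|_{H^3}\prod_{i=2}^k\|\psi_i\|_{L^2}.
\]
The term $M_0$ is in fact independent of $\lambda$. The other maps depend on $\lambda$ only through $1/g$, so their first two $\lambda$-derivatives satisfy the same bounds. The same is true for the multilinear terms of $w$, measured in $L^\infty$.

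Substituting $\psi=\bar\theta_y+u_y$ and differentiating, we obtain the first assertion. For small $|U|_2$ we also obtain
\[
|\cF''(U)[U_1,U_2]|_0\lesssim|U_1|_2|U_2|_4+|U_1|_4|U_2|_2+|U|_4|U_1|_2|U_2|_2.
\]
With $U_\alpha=\tilde U+\alpha(U-\tilde U)$, the last assertion follows from
\[
\mathcal Q(U)-\mathcal Q(\tilde U)=\int_0^1\!\!\int_0^1\cF''(\alpha'U_\alpha)[U_\alpha,U-\tilde U]\,d\alpha'd\alpha.\qedhere
\]
\end{proof}

%===============
\section{Smoothness of the solution}
%===============

\begin{lemma}\label{lem:smooth}
For the fixed point in the proof of Theorem~\ref{thm:main}, $\theta$ and $g$ are smooth up to the ends of each edge for $0<t<t_0$.
\end{lemma}

\begin{proof}
Fix a junction. On each incident edge we use the coordinate $s=\int_0^yrg\,dy$, and we denote the total length by $l_e(t)$. By \eqref{angle},
\begin{equation}\label{semilinear}
\theta_t+a\theta_{ssss}=W\theta_s,\qquad W=W_e(t)-a\int_0^s\theta_s\theta_{sss}\,ds
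\end{equation}
for $0\le s<l_e(t)$. Here $W_e$ is a linear combination, with constant coefficients, of the values of $\theta_{sss}$ at the junction. After subtraction of a constant on each edge, $\theta$ satisfies \eqref{bc} in the variable $s$.

Set $\mathbb H^k=L^2_tH^k_s\cap H^{k/4}_tL^2_s$. Since $U\in\cX$ and in particular $\lambda\in H^1_{loc}$, we have $\theta\in\mathbb H^4_{loc}$. We use the following standard facts. The operator $\partial_s$ maps $\mathbb H^k$ to $\mathbb H^{k-1}$ for $k\ge1$, and the trace at $s=0$ maps $\mathbb H^k$ to $H^{(k-1/2)/4}$ for $k>1/2$; see \cite{LM}. Moreover, $\mathbb H^k\cdot\mathbb H^l\subset\mathbb H^l$ for $k>5/2$ and $0\le l\le k$.

Suppose that $\theta\in\mathbb H^k_{loc}$ with $k\ge4$, and set $l=k-7/2$. These facts show that $W\theta_s\in\mathbb H^l_{loc}$. Let $\zeta$ be a space-time cut-off function which depends only on $t$ near the junction. Then $\varphi=\zeta\theta$ satisfies \eqref{bc} and
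\[
\varphi_t+\varphi+a\varphi_{ssss}=f\in\mathbb H^l
\]
on the star with infinite arms. The operator $a\partial_s^4$ with the conditions \eqref{bc} is symmetric and nonnegative in $L^2(\sigma\,ds)$. After Fourier transformation in $t$, with dual variable $\rho$, we therefore have $\langle\rho\rangle\|\hat\varphi\|_{L^2}\lesssim\|\hat f\|_{L^2}$. The equation gives
$\|\hat\varphi\|_{H^{l+4}}\lesssim\|\hat f\|_{H^l}+\langle\rho\rangle\|\hat\varphi\|_{H^l}$. By interpolation,
\[
\|\hat\varphi\|_{H^{l+4}}+\langle\rho\rangle^{1+l/4}\|\hat\varphi\|_{L^2}\lesssim\|\hat f\|_{H^l}+\langle\rho\rangle^{l/4}\|\hat f\|_{L^2}.
\]
Thus $\theta\in\mathbb H^{k+1/2}_{loc}$. By induction, $\theta$ is smooth in $(s,t)$, in the coordinates based at either end of each edge.

Finally, \eqref{angle} gives
\[
\frac{dl_e}{dt}=r^{-3}(w_e^+-w_e^-)+a\int_0^{l_e}\theta_s\theta_{sss}\,ds.
\]
Splitting the integral between the two coordinates, we see that the right-hand side is locally a smooth function of $(t,l_e)$. Hence $l_e$ is smooth. So are $\lambda_e=l_e/r-\int_e\bar g\,dy$, the function $g$, and the change of coordinates.
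\end{proof}

\end{document}
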